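\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sign}{\operatorname{sign}}

\numberwithin{equation}{section}

\begin{document}

\title[Radon Points, Tripods and the Cascade Conjecture]{Radon Points, Gale Duals, Tripods and the First Case of Kalai's Cascade Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The first case of Kalai's cascade conjecture predicts that $d+k+3$ points spanning $\R^d$, whose Radon points form a set of dimension at most $k$, can be split into three parts with intersecting convex hulls. For arbitrary configurations in arbitrary dimension this was known for $k=0$. We prove that $d+k+3+\lfloor k/5\rfloor$ points always suffice. This establishes the prediction for $k\le 4$ in every dimension, and for every $k$ in dimensions $d\le 5$. For larger $k$ we do not reach the conjectured bound, but we show that a counterexample would have to be covered twice by three hyperplanes. The proofs take place in the Gale dual and make no general position assumption.
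\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A=\{a_1,\dots,a_n\}$ be a configuration of points, with repetitions allowed, whose affine span is $\R^d$. We denote by $T_r(A)$ the set of points which lie in the convex hulls of $r$ pairwise disjoint subconfigurations of $A$. The elements of $T_2(A)$ are the \emph{Radon points} of $A$. Each $T_r(A)$ is a finite union of polytopes, and we put
$$
t_r(A)\ :=\ 1+\dim T_r(A),
$$
with $t_r(A)=0$ when $T_r(A)$ is empty. Tverberg's theorem \cite{Tv} says that $T_r(A)\neq\emptyset$ as soon as $n\ge (r-1)(d+1)+1$. In 1974 Kalai proposed the stronger inequality
$$
t_1(A)+t_2(A)+t_3(A)+\cdots\ \ge\ n,
$$
known as the \emph{cascade conjecture} (see \cite{Ka}, \cite[\S 5.1]{BK} and \cite[\S 4.5]{BS}).

Write $m=m(A)=n-d-1$ for the dimension of the space of affine relations of $A$. We have $t_1(A)=d+1$ and $t_2(A)\le m$, and we call
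$$
\delta(A)\ :=\ m(A)-t_2(A)
$$
the \emph{Radon defect} of $A$. The first consequence of the cascade conjecture beyond Radon's theorem is the implication
\begin{equation}\label{eq:conj}
T_3(A)=\emptyset\quad\Longrightarrow\quad \delta(A)=0,
\end{equation}
which B\'ar\'any and Kalai single out as an open problem in \cite[\S 5.1]{BK}. It predicts that a small Radon set forces a Tverberg partition into three parts, even when $n$ is far below the Tverberg number $2d+3$. The earlier results that we know of are the following.

\begin{enumerate}
\item[i)] The cascade conjecture holds for $d\le 2$. This is an unpublished result of Kadari, reported in \cite{BK}.

\medskip

\item[ii)] For points in general position the cascade conjecture is equivalent to Reay's dimension conjecture (see \cite[\S 4.5]{BS}). Reay \cite{Re} proved the latter for points in strongly general position, and Roudneff \cite{Ro} obtained further cases.

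\medskip

\item[iii)] Sober\'on \cite{So} recently proved the cascade conjecture, and in particular (\ref{eq:conj}), for all configurations with $\dim T_2(A)=0$. He also studied topological analogues formulated in terms of Tverberg cores. This is the work closest to ours.
\end{enumerate}

Our main result bounds the Radon defect of an arbitrary configuration with $m(A)\ge1$:
\begin{equation}\label{eq:main}
T_3(A)=\emptyset\quad\Longrightarrow\quad \delta(A)\ \le\ \frac{m(A)-1}{6}.
\end{equation}
Thus, in the absence of a Tverberg partition into three parts, $t_2(A)$ exceeds five sixths of its conjectured value. Since $\delta(A)$ is an integer, (\ref{eq:main}) proves (\ref{eq:conj}) whenever $n\le d+7$, and whenever $\dim T_2(A)\le 4$. Together with Tverberg's theorem it also proves (\ref{eq:conj}) for $d\le5$. We do not prove (\ref{eq:conj}) in full. Proposition~\ref{prop:cover} restricts the configurations for which it remains open.

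The proof has two halves. In the first one we express $\delta(A)$ in terms of the ranks of the two sides of a hyperplane in a Gale dual of $A$. We then introduce \emph{frames}, which are quadruples $(P,N,I,J)$ of index sets describing a hyperplane that contains the Gale vectors indexed by $I\cup J$. Tilting this hyperplane in several ways gives
\begin{equation}\label{eq:frame}
4\,\delta(A)\ \le\ |I|+|J|.
\end{equation}
In the second half we assume that $T_3(A)=\emptyset$ and use an extremal argument to construct three frames at once, one for each part of the missing Tverberg partition. Their sets $I\cup J$ are pairwise disjoint and have at most $2m$ elements altogether.

\medskip

Section~\ref{sec:frames} contains the material on Gale duals and frames, and inequality (\ref{eq:frame}) is proved there as Theorem~\ref{th:frame}. The three frames are constructed in Section~\ref{sec:tripods}, which ends with the proof of (\ref{eq:main}) in Theorem~\ref{th:main}. These two sections use only linear algebra and the separation theorem. The consequences for the cascade conjecture are collected in Section~\ref{sec:cons}.

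\section{Gale Duals and Frames: Proof of (\ref{eq:frame})}\label{sec:frames}

This section turns the computation of the Radon defect into a problem about splitting a vector configuration by a hyperplane (Proposition~\ref{prop:defect}). We then obtain the upper bounds of Theorem~\ref{th:frame}, and a refinement in Lemma~\ref{lem:gain}. No hypothesis on $T_3(A)$ is made here.

We first fix some notation. Let $[n]=\{1,\dots,n\}$, let $\hat a_i=(1,a_i)\in\R^{d+1}$, and let
$$
L=\Big\{u\in\R^n:\ \sum_{i=1}^n u_i\,\hat a_i=0\Big\}
$$
be the $m$-dimensional space of affine relations of $A$. The coordinate functions $b_i\in L^*$, $b_i(u)=u_i$, form a \emph{Gale dual} of $A$. We say that $X\subset[n]$ is \emph{independent}, or a \emph{basis}, if the family $(b_i)_{i\in X}$ has that property in $L^*$. We write
$$
L_X=\{u\in L:\ u_i=0\ \hbox{ for all } i\in X\},\qquad c(X)=\dim L_X .
$$
In particular, $c(X)=m-|X|$ if $X$ is independent, and $c(X)=0$ if $X$ contains a basis.

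\begin{definition}\label{def:separable}
A pair $(P,N)$ of subsets of $[n]$ is \emph{separable} if some $u\in L$ is strictly positive on $P$ and strictly negative on $N$.
\end{definition}

\begin{proposition}\label{prop:defect}
The Radon defect $\delta(A)$ is the minimum of $c(P)+c(N)$ over all separable pairs $(P,N)$.
\end{proposition}

\begin{proof}
Consider the piecewise linear map
$$
R\colon L\to\R^{d+1},\qquad R(u)=\sum_{u_i>0}u_i\,\hat a_i .
$$
Its image consists of the origin and the rays through $\{1\}\times T_2(A)$, so it has dimension $t_2(A)$. The hyperplanes $\ker b_i$ with $b_i\ne0$ divide $L$ into chambers. Fix a chamber, and let $P$ and $N$ be the sets of coordinates which are positive and negative on it. The remaining coordinates vanish on all of $L$.

On the closure of this chamber, $R$ agrees with the linear map $u\mapsto\sum_{i\in P}u_i\hat a_i$. A vector $u\in L$ lies in the kernel of this map exactly when its parts supported on $P$ and on $N$ both belong to $L$. Hence the kernel is $L_N\oplus L_P$, and the image of the closed chamber has dimension $m-c(P)-c(N)$. It follows that $\delta(A)$ is the minimum of $c(P)+c(N)$ over the pairs defined by chambers. Every separable pair is contained in such a pair, and $c$ does not increase when a set is enlarged.
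\end{proof}

\begin{remark}
The largest sum of the ranks of the two sides of a hyperplane also computes the dimension of the tropical secant variety of a linear space; see Develin \cite{De} and Draisma \cite{Dr}. The last configuration in Example~\ref{ex:three} is built from the exponents of the Veronese surface, a standard defective example in that setting.
\end{remark}

\begin{example}\label{ex:three}
For the vertices $\pm e_1,\pm e_2,\pm e_3$ of the octahedron, an affine relation gives the same coefficient $s_i$ to $e_i$ and $-e_i$, with $s_1+s_2+s_3=0$. In each chamber one of the two sides consists of a single diagonal, so $\delta(A)=1$. As (\ref{eq:conj}) predicts, $T_3(A)$ is nonempty: it contains the origin.

For a triangular prism, a relation gives opposite coefficients $s_i,-s_i$ to the ends of the $i$-th vertical edge, again with $s_1+s_2+s_3=0$. In each chamber both sides meet all three vertical edges, so $\delta(A)=0$.

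Separability cannot be omitted from Proposition~\ref{prop:defect}. Let $p_{12},p_{13},p_{23}$ be a basis of $\R^3$ and put $p_i=-p_{ij}-p_{ik}$ for $\{i,j,k\}=\{1,2,3\}$. Let $A$ consist of these six points and two copies of the origin. Then $A$ splits into the vertex sets of two tetrahedra, so $[n]$ is a disjoint union of two bases. However, every relation has coefficients $s_i$ at $p_i$ and $s_i+s_j$ at $p_{ij}$. At a point of a chamber, choose $i$ with $|s_i|$ maximal. The points $p_i,p_{ij},p_{ik}$ then lie on the same side, and their barycenter is the origin. Either this side contains a copy of the origin, or the other side contains both copies. In each case one side is affinely dependent, so $\delta(A)\ge1$.
\end{example}

We will produce separable pairs by perturbing a relation which has many zero coordinates. Elements of $L\oplus L$ are written as $(y,y')$, so that $y_i$ and $y_i'$ are linear forms on $L\oplus L$.

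\begin{definition}\label{def:frame}
A \emph{frame} is a quadruple $(P,N,I,J)$ of pairwise disjoint, possibly empty, subsets of $[n]$ with the following properties.
\begin{enumerate}
\item[i)] Some $u\in L$ is positive on $P$, negative on $N$ and zero on $I\cup J$. Some $v\in L$ is positive on $I$ and negative on $J$.
\item[ii)] The linear forms
\begin{equation}\label{eq:forms}
y_i\ \ (i\in P\cup J),\qquad y_i'\ \ (i\in N),\qquad y_i-y_i'\ \ (i\in I)
\end{equation}
are a basis of $(L\oplus L)^*$.
\item[iii)] For each $e\in J$, the form $y_e-y_e'$ is a linear combination of the forms in (\ref{eq:forms}) indexed by $P\cup N\cup I$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:symmetric}
By ii), every frame satisfies $|P|+|N|+|I|+|J|=2m$. By iii), we still have a basis if we replace $y_e$ by $y_e'$ in (\ref{eq:forms}) for all $e\in J$. Exchanging $y$ with $y'$ and changing the sign of $u$, we see that $(N,P,I,J)$ is also a frame.
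\end{remark}

\begin{theorem}\label{th:frame}
Let $(P,N,I,J)$ be a frame. Then:
\begin{enumerate}
\item[i)] $\delta(A)\le|J|$;
\item[ii)] $2\,\delta(A)\le|I|-|J|$;
\item[iii)] if $I\cup J$ is independent, then $\delta(A)=0$.
\end{enumerate}
In particular, {\rm(\ref{eq:frame})} holds.
\end{theorem}

\begin{proof}
Let $u$ and $v$ be as in Definition~\ref{def:frame}. The determinant of the forms (\ref{eq:forms}) is nonzero. We expand it by linearity in each of the rows $y_i-y_i'$, much as in the classical determinantal proof of the multiple exchange property for bases (cf.\ \cite{Gr}). Some term is nonzero, so there is a partition $I=I^+\cup I^-$ such that
\begin{equation}\label{eq:twobases}
P\cup I^+\cup J\quad\hbox{and}\quad N\cup I^-\quad\hbox{are bases.}
\end{equation}

The set $I$ is independent, because the forms $y_i-y_i'$, $i\in I$, are linearly independent. Hence some $u'\in L$ is positive on $I^+$ and negative on $I^-$. For small $\varepsilon>0$, the vector $u+\varepsilon u'$ shows that $(P\cup I^+,N\cup I^-)$ is separable. By (\ref{eq:twobases}) we have $c(P\cup I^+)=|J|$ and $c(N\cup I^-)=0$, so Proposition~\ref{prop:defect} gives i). If $I\cup J$ is independent, we may in addition take $u'$ positive on $J$. The two bases in (\ref{eq:twobases}) are then separable, which gives iii).

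Next, the vector $u-\varepsilon v$ shows that $(P\cup J,N\cup I)$ is separable. By (\ref{eq:twobases}), the first of these sets is independent and the second contains a basis. Therefore
$$
\delta(A)\le m-|P|-|J|.
$$
By Remark~\ref{rem:symmetric} we also have $\delta(A)\le m-|N|-|J|$. The sum of these two inequalities is
$$
2\,\delta(A)\le 2m-|P|-|N|-2|J|=|I|-|J|,
$$
which is ii). Adding twice i) to ii) gives (\ref{eq:frame}).
\end{proof}

The bound in i) improves by one under an additional sign condition.

\begin{lemma}\label{lem:gain}
Let $(P,N,I,J)$ be a frame and let $e\in J$. Suppose that there are $x\in L_P$ and $x'\in L_N$ which agree on $I\cup J$ and satisfy
$$
x_i\ge0\ \ (i\in I),\qquad x_i=0\ \ (i\in J\setminus\{e\}),\qquad x_e<0 .
$$
Then $\delta(A)\le|J|-1$, and consequently $4\,\delta(A)\le|I|+|J|-2$.
\end{lemma}

\begin{proof}
The second inequality follows from the first and Theorem~\ref{th:frame}~ii). To prove the first, set
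$$
X=I\cup\{e\},\qquad W=L_{P\cup (J\setminus\{e\})}\oplus L_N .
$$
Then $\dim W=|X|$ and $(x,x')\in W$. For $i\in X$ consider the forms $\lambda_i^+=y_i$ and $\lambda_i^-=-y_i'$ on $W$. Fix a basis of $W$ and an ordering of $X$. For $\sigma\in\{+,-\}^X$, let $D(\sigma)$ be the determinant of the forms $\lambda_i^{\sigma_i}$, $i\in X$, and put $X^\pm=\{i\in X:\sigma_i=\pm\}$.

We call $\sigma$ \emph{realizable} if $(X^+,X^-)$ is separable. It suffices to find a realizable $\sigma$ with $D(\sigma)\ne0$. Indeed, $P\cup X^+\cup(J\setminus\{e\})$ and $N\cup X^-$ are then bases. A small perturbation of $u$ shows that $(P\cup X^+,N\cup X^-)$ is separable, and Proposition~\ref{prop:defect} gives $\delta(A)\le |J|-1$.

Suppose that $D(\sigma)=0$ for every realizable $\sigma$. By (\ref{eq:twobases}), some $D(\sigma)$ is nonzero, so $X$ is not independent. Since $I$ is independent, there is a nonzero relation $\sum_{i\in X}\gamma_ib_i=0$, unique up to scaling, and its support $C$ contains $e$. We have $C\ne\{e\}$, because $b_e(x)\ne0$. The restriction of $L$ to $X$ is the hyperplane $\gamma^\perp$. Hence $\sigma$ is realizable unless its restriction to $C$ equals $\tau$ or $-\tau$, where $\tau_i=\sign\gamma_i$.

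Let $\Gamma$ be the square matrix with rows $\lambda_i^++\lambda_i^-=y_i-y_i'$, $i\in X$. For $f\in C$, let $D_f$ be the determinant obtained by replacing row $f$ of $\Gamma$ with $\lambda_f^{\tau_f}$. Expanding the other rows, and discarding the realizable sign vectors, we get
$$
D_f=\sum_{\sigma_f=\tau_f}D(\sigma)=\sum_{\sigma|_C=\tau}D(\sigma).
$$
Thus $D_f$ does not depend on $f\in C$.

On the other hand, the rows of $\Gamma$ indexed by $I$ are independent and $\Gamma$ annihilates $(x,x')$. So $\Gamma$ has corank one, its kernel is spanned by $(x,x')$, and the relations among its rows are spanned by $\gamma$. Its adjugate is therefore a nonzero multiple of $(x,x')\otimes\gamma$. This means that there is a constant $\kappa\ne0$ with
$$
D_f=\kappa\,\gamma_f\,\lambda_f^{\tau_f}(x,x')=\kappa\,|\gamma_f|\,x_f\qquad\hbox{for all } f\in C .
$$
So $|\gamma_f|\,x_f$ is constant on $C$. It is negative for $f=e$ and nonnegative for the other elements of $C$, which is a contradiction.
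\end{proof}

\section{Tripods: Proof of (\ref{eq:main})}\label{sec:tripods}

We now show that a configuration with $T_3(A)=\emptyset$ has three frames whose sets $I\cup J$ are disjoint. This is Proposition~\ref{prop:three}, and it is obtained by iterating the extremal argument in Lemma~\ref{lem:step}. We start by describing $T_3(A)$ in the Gale dual. The description is a dual form of the tensor construction of Sarkaria \cite{Sa} and B\'ar\'any--Onn \cite{BO}.

Let $\Pi\subset\R^3$ be the plane on which the three coordinate functions $\theta_1,\theta_2,\theta_3$ add up to zero. From now on the index $j$ is read in $\Z/3\Z$. Consider the open rays
$$
\rho_j=\{p\in\Pi:\ \theta_j(p)=0,\ \theta_{j+1}(p)>0\},
$$
and let $r_j\in\rho_j$ be the point with $\theta_{j+1}(r_j)=1$. We have
\begin{equation}\label{eq:signs}
\theta_j(r_{j-1})=1,\qquad \theta_j(r_j)=0,\qquad\theta_j(r_{j+1})=-1 .
\end{equation}
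The \emph{tripod} is the closed set $Y=\{0\}\cup\rho_1\cup\rho_2\cup\rho_3$.

Let $V=L\otimes\Pi$, a space of dimension $2m$. We view $z\in V$ as a map $z\colon[n]\to\Pi$ such that each of the three vectors $\theta_j(z)=(\theta_j(z(i)))_{i\in[n]}$ belongs to $L$.

\begin{lemma}\label{lem:tripod}
The set $T_3(A)$ is nonempty if and only if some nonzero $z\in V$ takes all its values in $Y$.
\end{lemma}

\begin{proof}
The maps $z\colon[n]\to Y$ are those of the form $z(i)=\sum_j \alpha_{j,i}\,r_j$, where $\alpha_1,\alpha_2,\alpha_3\in\R^n$ are nonnegative vectors with disjoint supports. By (\ref{eq:signs}) we have $\theta_j(z)=\alpha_{j-1}-\alpha_{j+1}$. So $z\in V$ exactly when the three sums $\sum_i\alpha_{j,i}\,\hat a_i$ coincide. If $z\neq0$, their common first coordinate is positive. Scaling it to $1$, we obtain one point written as a convex combination of three disjoint subconfigurations. The argument can be reversed.
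\end{proof}

\begin{definition}\label{def:pointed}
For a linear subspace $E\subset V$ and a subset $X\subset[n]$, let
$$
\cY(E,X)=\{z\in E:\ z(i)\in Y\ \hbox{ for all } i\in X\}.
$$
The pair $(E,X)$ is \emph{pointed} if some linear form on $E$ is strictly negative on $\cY(E,X)\setminus\{0\}$.
\end{definition}

\begin{remark}\label{rem:balanced}
The set $\cY(E,X)$ is a closed cone, which need not be convex. Fix a Euclidean norm on $V$. The convex hull of the unit vectors in $\cY(E,X)$ is compact, so it either contains the origin or can be strictly separated from it. Hence, if $(E,X)$ is not pointed, there are nonzero $w_1,\dots,w_q\in\cY(E,X)$, $q\ge1$, whose sum is zero.
\end{remark}

The next lemma gives a vector which misses the tripod at a distinguished index. It also shows that pointedness passes to the problem of moving that vector along the tripod.

\begin{lemma}\label{lem:step}
Let $(E,X)$ be a pointed pair with $E\ne0$. Then there are $z\in E$, $e\in X$ and $G\subset X\setminus\{e\}$ with the following properties.
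\begin{enumerate}
\item[i)] $z(e)\notin Y$, and $z(i)\in Y$ for all $i\in G$.
\item[ii)] Put $X'=\{i\in G: z(i)=0\}$ and
$$
E^+=\{w\in E:\ \theta_j(w(i))=0\ \hbox{ whenever } i\in G \hbox{ and } z(i)\in\rho_j\}.
$$
Then $E^+=\R z\oplus E'$ for a subspace $E'$ such that $(E',X')$ is pointed.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(E,\emptyset)$ is not pointed, since $E\neq0$. Adding the elements of $X$ one at a time, we find $G\subset X$ and $e\in X\setminus G$ such that $(E,G)$ is not pointed and $(E,G\cup\{e\})$ is. Let $\ell$ be a linear form which is strictly negative on $\cY(E,G\cup\{e\})\setminus\{0\}$.

Define $h\colon\Pi\to\R$ by
$$
h(\alpha\, r_j+\beta\, r_{j+1})=\min(\alpha,\beta)\qquad(\alpha,\beta\ge0).
$$
This function is continuous, nonnegative and positively homogeneous, and its zero set is $Y$. Consider the closed set
$$
K=\{z\in\cY(E,G):\ \ell(z)\ge0,\ h(z(e))\le1\}.
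$$
If $K$ were unbounded, normalizing an unbounded sequence would give a unit vector in $\cY(E,G\cup\{e\})$ with $\ell\ge0$. Hence $K$ is compact. Since $(E,G)$ is not pointed, some nonzero element of $\cY(E,G)$ satisfies $\ell\ge0$, and a small positive multiple of it lies in $K$.

Among the points of $K$ which maximize $\ell$, let $z$ be one of largest norm. Then $z\ne0$ and $\ell(z)\ge0$, so $z(e)\notin Y$ by the choice of $\ell$. This proves i).

The point $z(e)$ lies in an open sector between two of the rays, and on that sector $h$ is the minimum of two linear forms. Let $\lambda$ be one of these forms with $\lambda(z(e))=h(z(e))>0$, so that $h\le\lambda$ near $z(e)$. Since $z\in E^+$, the subspace
$$
E'=\{w\in E^+:\ \lambda(w(e))=0\}
$$
is a complement of $\R z$ in $E^+$.

Suppose that $(E',X')$ is not pointed, and take nonzero $w_1,\dots,w_q\in\cY(E',X')$ with sum zero. For small $\varepsilon>0$, each vector $z+\varepsilon w_\nu$ belongs to $\cY(E,G)$. Indeed, if $i\in G$ and $z(i)\in\rho_j$, then $w_\nu(i)$ lies on the line spanned by the open ray $\rho_j$. If $i\in X'$, the value at $i$ is $\varepsilon w_\nu(i)\in Y$. Moreover,
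$$
h\big(z(e)+\varepsilon w_\nu(e)\big)\le\lambda\big(z(e)+\varepsilon w_\nu(e)\big)=h(z(e))\le1 .
$$
The maximality of $\ell(z)$ now excludes $\ell(w_\nu)>0$. As the $w_\nu$ add up to zero, $\ell(w_\nu)=0$ for all $\nu$. So all the points $z+\varepsilon w_\nu$ lie in $K$ and maximize $\ell$. But
$$
\sum_{\nu=1}^q\|z+\varepsilon w_\nu\|^2=q\,\|z\|^2+\varepsilon^2\sum_{\nu=1}^q\|w_\nu\|^2>q\,\|z\|^2 ,
$$
contrary to the choice of $z$. This proves ii).
\end{proof}

\begin{proposition}\label{prop:three}
Assume that $m\ge1$ and $T_3(A)=\emptyset$. Then there are a set $S\subset[n]$ with $|S|=2m$, an element $e_1\in S$, and three frames $(P_j,N_j,I_j,J_j)$, $j\in\Z/3\Z$, such that:
\begin{enumerate}
\item[i)] the three sets $I_j\cup J_j$ are pairwise disjoint subsets of $S$;
\item[ii)] if $e_1\in J_j$, then the $j$-th frame satisfies the hypothesis of Lemma~\ref{lem:gain} with $e=e_1$.
\end{enumerate}
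\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tripod} we have $\cY(V,[n])=\{0\}$, so the pair $(E_1,X_1)=(V,[n])$ is pointed. As long as $E_t\ne0$, we apply Lemma~\ref{lem:step} to $(E_t,X_t)$. We denote the resulting data by $z_t,e_t,G_t,E_t^+$, and the new pointed pair by $(E_{t+1},X_{t+1})$. The dimension drops at each step, so the process stops with $E_{s+1}=0$ for some $s\ge1$.

Say that an index $i$ receives \emph{color} $j$ at step $t$ if $i\in G_t$ and $z_t(i)\in\rho_j$. Such an index lies in $X_t\setminus X_{t+1}$, and so does $e_t$. Therefore no index is colored twice, and $e_1,\dots,e_s$ are distinct and uncolored. By construction,
\begin{equation}\label{eq:triangular}
z_{t'}(i)=0\qquad\hbox{whenever } i\in X_t \hbox{ and } t'<t .
\end{equation}

Consider the subspace
$$
\cE=\{w\in V:\ \theta_j(w(i))=0\ \hbox{ for every } j \hbox{ and every index } i \hbox{ of color } j\}.
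$$
We claim that $z_1,\dots,z_s$ is a basis of $\cE$. Let $i$ receive color $j$ at step $t$. Then $\theta_j(z_{t'}(i))$ vanishes for $t'<t$ by (\ref{eq:triangular}), and for $t'\ge t$ because $z_{t'}\in E_t^+$. So all the $z_{t'}$ lie in $\cE$. Since $\cE\cap E_t\subset E_t^+=\R z_t\oplus E_{t+1}$, it follows that
$$
\cE\cap E_t=\R z_t\oplus(\cE\cap E_{t+1}),
$$
which proves the claim.

We can therefore choose, for each $j$, a set $I_j$ of indices of color $j$ in such a way that the forms
\begin{equation}\label{eq:colorforms}
w\mapsto\theta_j(w(i))\qquad(j\in\Z/3\Z,\ i\in I_j)
\end{equation}
are a basis of the annihilator of $\cE$. There are $2m-s$ of these forms, so the set
$$
S=I_1\cup I_2\cup I_3\cup\{e_1,\dots,e_s\}
$$
has $2m$ elements.

Now let
$$
z=z_1+\varepsilon z_2+\cdots+\varepsilon^{s-1}z_s\in\cE .
$$
We take $\varepsilon>0$ so small that, for all $i$ and $j$, the sign of $\theta_j(z(i))$ is that of the first nonzero term of the sequence $\theta_j(z_1(i)),\dots,\theta_j(z_s(i))$, if there is one. By (\ref{eq:triangular}) we then have $z(i)\in\rho_j$ for all $i\in I_j$. Define
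\begin{align*}
P_j&=I_{j-1}\cup\{e_t:\ \theta_j(z(e_t))>0\},\\
N_j&=I_{j+1}\cup\{e_t:\ \theta_j(z(e_t))<0\},\\
J_j&=\{e_t:\ \theta_j(z(e_t))=0\}.
\end{align*}

Fix $j$. We examine the point $p=z_t(e_t)$, which does not lie in $Y$. By (\ref{eq:triangular}) it is the first nonzero term of the sequence $z_1(e_t),\dots,z_s(e_t)$.
\begin{enumerate}
\item[a)] If $e_t\in P_j$, then $\theta_j(p)\ge0$. Hence $\theta_{j-1}(p)\ne0$, for otherwise $p\in\rho_{j-1}\cup\{0\}$.
\item[b)] If $e_t\in N_j$, then $\theta_j(p)\le0$. Hence $\theta_{j+1}(p)\ne0$, for otherwise $p\in\rho_{j+1}\cup\{0\}$.
\item[c)] If $e_t\in J_j$, then $\theta_j(z_{t'}(e_t))=0$ for all $t'$, so $\theta_j(w(e_t))=0$ for all $w\in\cE$. In particular $\theta_j(p)=0$, and thus $p\in-\rho_j$.
\end{enumerate}
By c), the sets $J_1,J_2,J_3$ are pairwise disjoint. This gives assertion i).

We next check that $(P_j,N_j,I_j,J_j)$ is a frame. By (\ref{eq:signs}), the relation $u=\theta_j(z)$ is positive on $P_j$, negative on $N_j$ and zero on $I_j\cup J_j$. The relation $v=\theta_{j+1}(z)$ is positive on $I_j$, and it is negative on $J_j$ by c). This is condition i) of Definition~\ref{def:frame}.

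For the other two conditions, identify $V$ with $L\oplus L$ by
$$
w\longmapsto(y,y')=\big(-\theta_{j-1}(w),\ \theta_{j+1}(w)\big),
$$
so that $y-y'=\theta_j(w)$. Up to sign, the forms (\ref{eq:forms}) indexed by $I_1\cup I_2\cup I_3$ are the forms (\ref{eq:colorforms}), so they are a basis of the annihilator of $\cE$. The form indexed by $e_t$ vanishes on $z_1,\dots,z_{t-1}$ by (\ref{eq:triangular}), and it does not vanish on $z_t$ by a), b) or c). Thus the remaining $s$ forms restrict to a basis of $\cE^*$, which gives condition ii). For $e_t\in J_j$, the form $y_{e_t}-y'_{e_t}$ vanishes on $\cE$ by c), which gives condition iii).

Finally, suppose that $e_1\in J_j$, and let $(x,x')\in L\oplus L$ correspond to $z_1$. The vector $z_1$ belongs to $\cE$ and vanishes at $e_2,\dots,e_s$. Hence $x\in L_{P_j}$ and $x'\in L_{N_j}$, the two vectors agree on $I_j\cup J_j$, and they vanish on $J_j\setminus\{e_1\}$. For $i\in I_j$ we have $z_1(i)\in\rho_j\cup\{0\}$, so $x_i\ge0$. Since $z_1(e_1)\in-\rho_j$, we have $x_{e_1}<0$. This proves assertion ii).
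\end{proof}

Adding up the estimates for the three frames gives (\ref{eq:main}).

\begin{theorem}\label{th:main}
Let $A$ be a configuration of $n\ge d+2$ points whose affine span is $\R^d$, and let $m=n-d-1$. If $T_3(A)=\emptyset$, then $6\,\delta(A)\le m-1$. Equivalently,
$$
\dim T_2(A)\ \ge\ \tfrac56\,(n-d-2).
$$
\end{theorem}

\begin{proof}
Take $S$, $e_1$ and the three frames given by Proposition~\ref{prop:three}. If $e_1$ lies in none of the sets $J_j$, then the sets $I_j\cup J_j$ are disjoint subsets of $S\setminus\{e_1\}$, since $e_1$ is uncolored. Theorem~\ref{th:frame} gives
$$
12\,\delta(A)\le\sum_j\big(|I_j|+|J_j|\big)\le 2m-1 .
$$
If $e_1\in J_j$, we apply Lemma~\ref{lem:gain} to the $j$-th frame and Theorem~\ref{th:frame} to the other two. This gives
$$
12\,\delta(A)\le\sum_j\big(|I_j|+|J_j|\big)-2\le 2m-2 .
$$
In both cases $6\,\delta(A)<m$, and so $6\,\delta(A)\le m-1$. The second formulation follows from $\dim T_2(A)=m-1-\delta(A)$.
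\end{proof}

\section{Consequences of Theorem~\ref{th:main}}\label{sec:cons}

We close by reading Theorem~\ref{th:main} as a criterion for the existence of Tverberg partitions, and by describing the part of (\ref{eq:conj}) which it leaves open. As before, $A$ consists of $n$ points whose affine span is $\R^d$.

\begin{corollary}\label{cor:bound}
Let $k\ge0$ be an integer and suppose that $\dim T_2(A)\le k$. If
$$
n\ \ge\ d+k+3+\lfloor k/5\rfloor ,
$$
then $A$ can be split into three parts whose convex hulls have a common point.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{th:main} gives $n-d-2\le 6k/5$, that is, $n\le d+k+2+\lfloor k/5\rfloor$.
\end{proof}

\begin{example}
For $k\le\min(4,d)$, the bound $d+k+3$ in Corollary~\ref{cor:bound} is best possible. A generic configuration of $d+k+2$ points has $\dim T_2(A)\le m-1=k$. It has fewer than $2d+3$ points, so $T_3(A)=\emptyset$. For instance, in any dimension $d\geq1$, a configuration of $d+4$ points whose Radon points lie on finitely many segments has a Tverberg partition into three parts, while $d+3$ such points need not have one.
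\end{example}

\begin{corollary}\label{cor:cases}
The implication {\rm(\ref{eq:conj})} holds in each of the following cases:
\begin{enumerate}
\item[i)] $n\le d+7$;
\item[ii)] $\dim T_2(A)\le4$;
\item[iii)] $d\le5$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $T_3(A)=\emptyset$ and $\delta(A)\ge1$. By Theorem~\ref{th:main} we have $m\ge7$, so $n\ge d+8$ and $\dim T_2(A)\ge\frac56(m-1)\ge5$. By Tverberg's theorem we have $n\le 2d+2$, and hence $d\ge6$.
\end{proof}

The three frames also give information when $m$ is arbitrary.

\begin{proposition}\label{prop:cover}
Suppose that $T_3(A)=\emptyset$ and $\delta(A)>0$. Then there are three affine hyperplanes $H_1,H_2,H_3\subset\R^d$ such that every point of $A$ lies on at least two of them, and all but at most $2m$ points of $A$ lie on all three. In particular, {\rm(\ref{eq:conj})} holds whenever every hyperplane misses more than $2m/3$ points of $A$.
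\end{proposition}

\begin{proof}
Consider the frames of Proposition~\ref{prop:three}. By Theorem~\ref{th:frame}~iii), each set $I_j\cup J_j$ contains the support $C_j$ of a nonzero linear relation $\sum_i\gamma_ib_i=0$. The vector $\gamma$ is orthogonal to $L$, so $\gamma_i=f_j(a_i)$ for an affine function $f_j$ on $\R^d$. The sets $C_1,C_2,C_3$ are nonempty and pairwise disjoint, so $f_j$ is not constant. Its zero set $H_j$ contains exactly the points $a_i$ with $i\notin C_j$. The assertions now follow from the disjointness of the $C_j$ and the inequality $|C_1|+|C_2|+|C_3|\le|S|=2m$.
\end{proof}

\begin{remark}
A counterexample to (\ref{eq:conj}), if there is one, must have $d\ge6$, $n\ge d+8$ and $\dim T_2(A)\ge5$, and it must be covered twice by three hyperplanes. By Theorem~\ref{th:frame}, a proof of (\ref{eq:conj}) in general would follow if one of the three frames could always be chosen with $I_j\cup J_j$ independent. We have not been able to arrange this.
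\end{remark}

\end{document}
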